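\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\la{\langle}
\def\ra{\rangle}
\def\a{\alpha}
\def\b{\beta}
\def\e{\epsilon}
\def\E{\mathbb{E}}
\def\C{{\cal C}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\begin{center}
{\Large \bf Universal superposition of arbitrary states\\[2mm] with a dimension-independent number of copies}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1cm

\begin{abstract}
Two unknown orthogonal qubit states can be superposed with unit probability, if the relative phase may depend on the states and on a measurement outcome \cite{Doosti}. For unrestricted inputs, the known machine relies on tomography and consumes a number of copies which grows with the dimension, and the optimal machine was left open \cite{Gavorova}. Here we construct a machine which superposes any number of arbitrary pure states in any dimension. It takes $N$ copies of each state, never fails, and has infidelity at most $15/(N+3)^2$. For two states we prove that the order $N^{-2}$ is optimal, even for orthogonal states once the dimension exceeds two. The machine can be approximated by a circuit whose size is polynomial in $N$ and in the number of qubits.
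\end{abstract}

\section{Introduction}
Several operations which are trivial on paper become impossible when the quantum states involved are unknown. Copying is the best known example \cite{Wootters}, and adding two state vectors is another \cite{Adder,Oszmaniec}. For copying, the no-go theorem was followed by a quantitative theory which tells us how well the task can be done with a given number of copies \cite{Werner}. Our aim is to give such a theory for superposition.\\

Oszmaniec et al.\ \cite{Oszmaniec} proved that no quantum operation turns all pairs $|\psi\ra,|\phi\ra$ into a state proportional to
\be\label{two}
\a|\psi\ra+\b e^{i\eta}|\phi\ra ,
\ee
with fixed nonzero $\a$ and $\b$, even if $\eta$ depends on the inputs. They also gave a probabilistic machine, based on a controlled swap, for inputs with known overlaps with a reference state (see also \cite{Dogra}). Doosti, Kianvash and Karimipour \cite{Doosti} then found that for orthogonal qubit states no outcome need be discarded: each of the four outcomes of their circuit leaves a state of the form \eqref{two}, with its own phase. Their inputs must be orthogonal and must lie in a known two-dimensional space. Further obstructions to exact superposition were found in \cite{Bandyopadhyay,Li}.\\

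Many copies and approximate outputs were studied by Gavorov\'a \cite{Gavorova}. She showed that if $\eta$ is a function of the inputs alone, a constant error remains for any number of copies. If $\eta$ may also depend on a recorded outcome, as it does in \cite{Doosti}, one can learn both states by tomography and prepare the superposition from their descriptions. She called this the random model, and left its optimal protocol open. In dimension $d$, tomography needs of order $d/\e$ copies for infidelity $\e$, which is exponential in the number of qubits.\\

We therefore ask what it costs to remove both restrictions of \cite{Doosti} while keeping unit probability. Let $H=\mathbb{C}^d$, let $|\psi_1\ra,\dots,|\psi_r\ra\in H$ be unit vectors, and fix amplitudes with $\sum_i|\a_i|^2=1$. The acceptable outputs are the unit vectors in the cone
\be
\C=\Big\{\sum_i a_i\a_i|\psi_i\ra\ :\ |a_1|=\dots=|a_r|\Big\}.
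\ee
For $r=2$ these are the states \eqref{two}. A machine is a quantum instrument, that is, a family of completely positive maps $\Lambda_o$ with output space $H$ whose sum preserves the trace. It acts on $\rho=\bigotimes_i(|\psi_i\ra\la\psi_i|)^{\otimes N}$ and reports the outcome $o$. Its error on this input is the infidelity averaged over the outcomes,
\be\label{error}
\e=\sum_o\ \inf_{\Psi\in\C,\ \|\Psi\|=1}\tr\big[(I-|\Psi\ra\la\Psi|)\,\Lambda_o(\rho)\big].
\ee
For continuous outcomes the sum is an integral. There is no average over the inputs. We prove the following.\\

\noindent{\bf Result 1.} For all $d$, $r$ and $N\geq1$ there is a machine which, on every input, has
\be\label{upper}
\e\leq\frac{15}{(N+3)^2}\Big(1-\sum_i|\a_i|^4\Big).
\ee
For two states this reads $\e\leq 30|\a\b|^2/(N+3)^2$.\\

\noindent{\bf Result 2.} Let $r=2$. For every machine there is an input with
\be\label{lower}
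\e\geq\frac{|\a\b|^2}{4900\,(N+1)^2}\quad\text{if }d\geq3,\qquad
\e\geq\frac{|\a\b|^2}{40000\,(N+3)^2}\quad\text{if }d=2 .
\ee
For $d\geq3$ this input can be taken to be an orthogonal pair.\\

\noindent{\bf Result 3.} For every $\gamma>0$, the bound \eqref{upper} is met up to an additive $\gamma$ by a circuit of ${\rm poly}(N,r,\log d,1/\gamma)$ one- and two-qubit gates.\\

Thus, for $\e$ small compared with $|\a\b|^2$, the necessary and sufficient number of copies of two states is of order $|\a\b|/\sqrt{\e}$ in every dimension. For the error measure \eqref{error}, this answers the question of \cite{Gavorova} up to a constant factor. Table \ref{table} compares the machines.\\

\begin{table}[t]
\centering
\begin{tabular}{||l l c c||}
\hline
Machine & Inputs & Copies & Error\\
\hline\hline
Ref.\ \cite{Doosti} & orthogonal, $d=2$ & $1$ & $0$\\
Tomography \cite{Gavorova} & arbitrary & order $d/\e$ & $\e$\\
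Section \ref{sec2} & arbitrary & $1$ & $<0.11$\\
Section \ref{sec3} & arbitrary & $\leq\sqrt{7.5/\e}$ & $\e$\\
\hline
\end{tabular}
\caption{Machines which superpose two states with equal weights and never fail.}
\label{table}
\end{table}

{\bf Remark:} The record of the outcome is essential. If it is forgotten, our output becomes the mixture $\sum_i|\a_i|^2|\psi_i\ra\la\psi_i|$, as does that of \cite{Doosti}. It is known that copies of states can simulate superpositions \emph{averaged} over a random phase \cite{Kretschmer,ZhandryPur,Goldin}. Equation \eqref{error} asks for more, since the state left in an individual run must be nearly pure.\\

The paper is organized as follows. In section \ref{sec2} we describe a family of machines and evaluate the simplest one, which uses a single copy. In section \ref{sec3} we find a member of the family which attains \eqref{upper}. Section \ref{sec4} proves \eqref{lower}, and section \ref{sec5} compares the task with cloning and tomography. After a summary, the appendices supply a moment calculation, an inequality for polynomials, and the circuit.

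\section{Superposition of arbitrary states with one copy}\label{sec2}
We follow the layout of \cite{Oszmaniec,Doosti}. A control system in the state $\sum_i\a_i|i\ra$ decides which input supplies the output, and everything else is measured. Suppose that we have $n$ copies of each state. The chosen register is left with $n-1$ copies and the others with $n$, so the measurement has to hide this difference.

Let $(f,g)$ be a random pair of homogeneous polynomials on $H$, of degrees $n-1$ and $n$. We write them as $f(\psi)=\la f|\psi^{\otimes (n-1)}\ra$ and $g(\psi)=\la g|\psi^{\otimes n}\ra$. Suppose that for every unit vector $\psi$,
\be\label{fg}
\E|f(\psi)|^2=\E|g(\psi)|^2=1,\qquad \E|f(\psi)g(\psi)|=\kappa .
\ee
The outcome $o$ consists of $r$ pairs $(f_j,g_j)$ and a number $l\in\{1,\dots,r\}$, which comes from measuring the control in the Fourier basis. We let $\E$ denote the average over independent pairs and uniform $l$. With $\omega=e^{2\pi i/r}$, the Kraus operators relative to this measure are
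\be\label{kraus}
K_o=\sum_j\a_j\omega^{lj}\ \la g_1|\otimes\dots\otimes\big(I\otimes\la f_j|\big)\otimes\dots\otimes\la g_r| .
\ee
They act on the input as
\be
|v_o\ra:=K_o\bigotimes_j|\psi_j\ra^{\otimes n}=\sum_j\a_j\omega^{lj}h_j|\psi_j\ra,\qquad
h_j=f_j(\psi_j)\prod_{k\neq j}g_k(\psi_k).
\ee
The average over $l$ removes all cross terms, whatever the overlaps of the states, so that
\be
\E\|v_o\|^2=\sum_j|\a_j|^2\,\E|h_j|^2=1 .
\ee
By polarization, an operator on the product of the $r$ symmetric subspaces is determined by its expectation values in the vectors $\bigotimes_j|\psi_j\ra^{\otimes n}$. Hence $\E K_o^\dagger K_o=I$ on that space. We complete the instrument arbitrarily on the orthogonal complement, which the inputs never occupy.\\

Each outcome has one Kraus operator, so $\e=\E\dist(v_o,\C)^2$. Put $\tau=\sum_j|\a_j|^2|h_j|$ and compare $v_o$ with the vector
\be
\tau\sum_j\a_j\,\omega^{lj}e^{i\arg h_j}|\psi_j\ra\ \in\ \C .
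\ee
The average over $l$ again removes the cross terms, and we find
\be\label{general}
\e\leq\E\sum_j|\a_j|^2\big(|h_j|-\tau\big)^2
=\sum_{j\neq k}|\a_j|^2|\a_k|^2\big(\E|h_j|^2-\E|h_jh_k|\big).
\ee
By independence $\E|h_jh_k|=\kappa^2$ for $j\neq k$. Therefore
\be\label{kappabound}
\e\leq(1-\kappa^2)\Big(1-\sum_j|\a_j|^4\Big).
\ee

To choose the polynomials, let $G_k\in H^{\otimes k}$, for $k=1,2,\dots$, have independent standard complex Gaussian entries, and define
\be
w_k(\psi)=\la G_k|\psi^{\otimes k}\ra .
\ee
This is a homogeneous polynomial of degree $k$. For any fixed unit vector $\psi$, the numbers $w_k(\psi)$ are independent standard complex Gaussians. This is why the dimension disappears from all our bounds.

With one copy we take $f=1$ and $g=w_1$. Then $\kappa=\E|w_1|=\sqrt{\pi}/2$, and any two states in any dimension are superposed with fidelity
\be
1-\e\ \geq\ 1-2|\a\b|^2\Big(1-\frac{\pi}{4}\Big)\ \geq\ \frac12+\frac{\pi}{8}\ >\ 0.89 .
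\ee

\section{Superposition of arbitrary states with many copies}\label{sec3}
The obvious extension is $f\propto w_1^{n-1}$ and $g\propto w_1^n$. It gives $\kappa^2=\Gamma(n+\frac12)^2/((n-1)!\,n!)$, so that $1-\kappa^2\sim1/(4n)$. To do quadratically better we use the Gaussians of all degrees together. Define $c_0,c_1,\dots$ by the formal series
\be\label{chaos}
\sum_{a\geq0}c_az^a=\exp\Big(\sum_{k\geq1}\sqrt{\tfrac{2}{k}}\;w_k\,z^k\Big).
\ee
Each $c_a$ involves only $w_1,\dots,w_a$, and is a homogeneous polynomial of degree $a$ in $\psi$. For fixed $\psi$ these random variables are known in random matrix theory as the coefficients of the holomorphic multiplicative chaos, with parameter $\theta=2$ \cite{NPS}.

Let $m=\lceil N/2\rceil$. We use $n=2m-1\leq N$ copies of each state and set
\be\label{choice}
M_j=\E\,|c_{m-1}|^{4-j}|c_m|^{j},\qquad
f=\frac{c_{m-1}^2}{\sqrt{M_0}},\qquad g=\frac{c_{m-1}c_m}{\sqrt{M_2}} .
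\ee
The degrees are $n-1$ and $n$, and \eqref{fg} holds with $\kappa=M_1/\sqrt{M_0M_2}$. The purpose of the common factor $c_{m-1}$ is that $\kappa$ can now be bounded by even moments. Indeed, H\"older's inequality gives
\be\label{holder}
M_2=\E\Big[\big(|c_{m-1}|^3|c_m|\big)^{2/3}\big(|c_m|^4\big)^{1/3}\Big]\leq M_1^{2/3}M_4^{1/3},
\ee
and hence
\be
\kappa^2\geq\kappa_0^2:=\frac{M_2^2}{M_0M_4}.
\ee
In appendix \ref{appA} we evaluate the three even moments. With $s=2m+3$ the result is
\be\label{ratio}
1-\kappa_0^2=\frac{15s^2+25}{s^4+6s^2+25}\leq\frac{15}{s^2}.
\ee
Since $s\geq N+3$, equation \eqref{kappabound} now proves Result 1.

\section{Optimality of the machine}\label{sec4}
We now take $r=2$ and an arbitrary machine. Let $K$ run over all Kraus operators of all its maps $\Lambda_o$, and put $|v\ra=K|\psi\ra^{\otimes N}|\phi\ra^{\otimes N}$. Choosing $\Psi$ separately for each $K$ can only lower \eqref{error}, so
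\be\label{split}
\e\geq\sum_K\Delta^2,\qquad \Delta:=\dist(v,\C).
\ee
For each $K$ we can write
\be\label{decomp}
|v\ra=a\a|\psi\ra+b\b|\phi\ra+|\zeta\ra,\qquad |a|=|b|,\quad\|\zeta\|=\Delta .
\ee
We fix $\phi$ and let $\psi$ vary in a two-dimensional space. The components of $v$ are then homogeneous polynomials of degree $N$ in $\psi$. For a function on the unit sphere of $\mathbb{C}^2$, let $\|\cdot\|_2$ be its root mean square in the uniform measure. Appendix \ref{appB} proves the following quantitative form of the maximum modulus principle.\\

\noindent{\bf Lemma.} Let $g$ be a homogeneous polynomial of degree $n\geq1$ on $\mathbb{C}^2$, and let $R$ be a nonnegative measurable function on the unit sphere. Suppose that for every unit vector $x$ there is a homogeneous polynomial $u_x$ of degree $n$ such that
\be\label{hyp}
\Big|\,|u_x(\psi)|-|\la x|\psi\ra|\,|g(\psi)|\,\Big|\leq R(\psi)\quad\text{for all unit }\psi .
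\ee
Then $\|g\|_2\leq69\,(n+\frac14)\,\|R\|_2$.\\

{\bf Case 1: orthogonal states, $d\geq3$.} Let $\psi$ and $x$ range over a two-dimensional subspace orthogonal to $\phi$. Take
\be
g=\a\la\phi|v\ra,\qquad u_x=\b\la x|v\ra .
\ee
By \eqref{decomp}, the left side of \eqref{hyp} is at most $|\b||\la x|\zeta\ra|+|\a||\la\phi|\zeta\ra|$. This is at most $\Delta$, because $x\perp\phi$. So the lemma applies with $n=N$ and $R=\Delta$. We also have $\|v\|\leq|b|+\Delta$ and $|\a\b b|\leq|g|+\Delta$, which give $|\a\b|\,\|v\|\leq|g|+2\Delta$. Hence
\be\label{perK}
|\a\b|\,\|v\|_2\leq70\,(N+1)\,\|\Delta\|_2 .
\ee
We square this and sum over $K$. Since $\sum_K\|v\|^2=1$, the average of $\e$ over $\psi$ obeys the first bound in \eqref{lower}, and so does $\e$ for some $\psi$.

Note that \eqref{perK} holds for each Kraus operator separately. The same bound therefore holds for the error conditioned on success if the machine discards some outcomes, provided it succeeds with nonzero probability on some orthogonal pair. It also holds if $\phi$ is known.\\

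{\bf Case 2: arbitrary states, $d=2$.} Let $\det(\cdot,\cdot)$ be the determinant of two vectors and let $D=\det(\psi,\phi)$. Take
\be
g=\a\det(\psi,v),\qquad u_x=\b\,\la x|\psi\ra\det(v,\phi).
\ee
By \eqref{decomp}, $g=\a\b bD+\a\det(\psi,\zeta)$ and $\b\det(v,\phi)=\a\b aD+\b\det(\zeta,\phi)$. So the lemma applies with $n=N+1$ and $R=\sqrt2\,\Delta$. This time $\|v\|\leq\sqrt2|b|+\Delta$ and $|\a\b bD|\leq|g|+\Delta$. Using $|\a\b|\leq\frac12$ we get $|\a\b D|\,\|v\|\leq\sqrt2|g|+2\Delta$, and hence
\be
|\a\b|\,\|Dv\|_2\leq(138N+175)\,\|\Delta\|_2 .
\ee
We square and sum again, now with $\sum_K\|Dv\|_2^2=\|D\|_2^2=\frac12$. Since $\sqrt2\,(138N+175)\leq200(N+3)$, the second bound in \eqref{lower} follows. This proves Result 2.

\section{Relation with cloning and tomography}\label{sec5}
The relation between the no-cloning and no-superposition theorems was raised in \cite{Oszmaniec,Doosti}. Bandyopadhyay \cite{Bandyopadhyay} showed that an exact superposition machine would allow a forbidden form of probabilistic cloning. The approximate tasks, however, have very different costs. The best fidelity for turning $N$ copies into $N+1$ is $(N+1)/(N+d)$ \cite{Werner}. At fixed $N$ it tends to zero as $d$ grows, while \eqref{upper} does not change.

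The symmetric-subspace argument of \cite{Werner} also shows that no refinement of tomography can match our machine. Suppose that a machine measures all its inputs and then prepares a state which depends only on the outcome. Draw $\psi$ and $\phi$ independently and uniformly from two orthogonal subspaces of dimension $d'=\lfloor d/2\rfloor$, with projectors $\Pi_1$ and $\Pi_2$. Write $P_\psi=|\psi\ra\la\psi|$. The average of $P_\psi^{\otimes N}$ is the normalized projector onto the symmetric subspace, so
\be
\E\, P_\psi^{\otimes(N+1)}\leq\frac{N+1}{N+d'}\ \E\, P_\psi^{\otimes N}\otimes\Pi_1 ,
\ee
and likewise for $\phi$. Every acceptable output satisfies $P_\Psi\leq P_\psi+P_\phi$, and $\Pi_1+\Pi_2\leq I$. The average fidelity is therefore at most $(N+1)/(N+d')$, and on some input
\be
\e\geq\frac{d'-1}{N+d'} .
\ee
Our machine escapes this bound because its output is one of the input copies, which is never measured.

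\section{Summary}
Superposition with unit probability, established in \cite{Doosti} for orthogonal qubit states, extends to any number of arbitrary states in any dimension, at the price of an infidelity of at most $15/(N+3)^2$ for $N$ copies. For two states, an infidelity of order $|\a\b|^2/N^2$ is unavoidable as soon as either the orthogonality or the restriction to a qubit is dropped. The constants in \eqref{upper} and \eqref{lower} are far apart, and we have not determined the best one.

\appendix
\section{Finding the moments}\label{appA}
We need a special case of the magic square formula of Najnudel, Paquette and Simm \cite[Theorem 1.6]{NPS}, which extends a result of Diaconis and Gamburd \cite{DG}. Its derivation is short. Let $F(z)$ be the series \eqref{chaos}, and let $\bar F$ be the series with conjugated coefficients. A standard complex Gaussian satisfies $\E\, e^{xw+y\bar w}=e^{xy}$, so as formal series
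\be
\E\,F(z_1)F(z_2)\bar F(y_1)\bar F(y_2)=\prod_{i,j=1}^2(1-z_iy_j)^{-2}.
\ee
The coefficient of $z_1^az_2^by_1^ay_2^b$ is
\be
\E\,|c_a|^2|c_b|^2=\sum_{j=0}^{\min(a,b)}(j+1)^2(a-j+1)(b-j+1).
\ee
We now use the elementary sums
\be
\sum_{i=1}^{u-1}i^2(u-i)^2=\frac{u^5-u}{30},\qquad \sum_{i=1}^{u-1}i^2(u-i)=\frac{u^2(u^2-1)}{12}.
\ee
With $u=m+2$ they give
\begin{gather}
M_4=\frac{u^5-u}{30},\qquad M_0=\frac{(u-1)^5-(u-1)}{30},\\
M_2=M_4-\frac{u^2(u^2-1)}{12}=\frac{u(u^2-1)(u-2)(2u-1)}{60}.
\end{gather}
Since $s=2u-1$, we obtain
\be
\frac{M_2^2}{M_0M_4}=\frac{(u+1)(u-2)(2u-1)^2}{4(u^2+1)\big((u-1)^2+1\big)}=\frac{s^2(s^2-9)}{s^4+6s^2+25},
\ee
which is \eqref{ratio}.

\section{Proving the lemma}\label{appB}
For a unit vector $x=(x_1,x_2)$ let $x^\perp=(-\bar x_2,\bar x_1)$. If $x$ is uniform, the matrix $U$ with columns $x,x^\perp$ is Haar distributed in $SU(2)$. Put
\be
\varrho=\frac{1}{2\sqrt n},\qquad q=(1+\varrho^2)^{-1/2},\qquad \psi_\theta=q\,(x+\varrho e^{i\theta}x^\perp).
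\ee
For each fixed $\theta$, the unit vector $\psi_\theta$ is also uniform.\\

We first find a disc on which $g$ has no zeros. Expand $g(x+zx^\perp)=\sum_kg_k(x)z^k$, where $g_0=g$. We have $g_k(x)=\binom nk^{1/2}\la g|U^{\otimes n}|k\ra$, where $|k\ra$ is the normalized symmetric state with $k$ excitations. The symmetric subspace is irreducible, so Schur orthogonality gives $\|g_k\|_2=\binom nk^{1/2}\|g\|_2$. Define
\be
\nu(x)=\max\Big\{0,\ |g_0(x)|-\sum_{k\geq1}|g_k(x)|\varrho^k\Big\}.
\ee
Then $|g(x+zx^\perp)|\geq\nu(x)$ for $|z|\leq\varrho$. By the triangle inequality and $\binom nk\leq n^k/k!$,
\be\label{nu}
\|\nu\|_2\geq\Big(1-\sum_{k\geq1}\frac{2^{-k}}{\sqrt{k!}}\Big)\|g\|_2\geq\frac14\|g\|_2 .
\ee
Here the first three terms of the sum add up to less than $0.728$, and the rest to less than $0.017$.\\

Now fix $x$ with $\nu(x)>0$. The function $Q(z)=u_x(x+zx^\perp)/g(x+zx^\perp)$ is holomorphic on the closed disc $|z|\leq\varrho$. We apply \eqref{hyp} at $\psi=x$ and at $\psi=\psi_\theta$. Using homogeneity, $\la x|\psi_\theta\ra=q$ and $|g(\psi_\theta)|\geq q^n\nu(x)$, we get
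\be
|Q(0)|\geq1-\frac{R(x)}{\nu(x)},\qquad |Q(\varrho e^{i\theta})|\leq q+\frac{R(\psi_\theta)}{q^n\nu(x)} .
\ee
But $|Q(0)|$ is at most the mean of $|Q|$ on the circle. Therefore
\be
(1-q)\,\nu(x)\leq R(x)+q^{-n}\int_0^{2\pi}R(\psi_\theta)\,\frac{d\theta}{2\pi},
\ee
and this is trivially true when $\nu(x)=0$. Taking norms gives $(1-q)\|\nu\|_2\leq(1+q^{-n})\|R\|_2$. Finally, $q^{-n}\leq e^{1/8}$ and $1-q\geq(1-q^2)/2=1/(8n+2)$. With \eqref{nu} we conclude that
\be
\|g\|_2\leq32\,(1+e^{1/8})\,(n+\tfrac14)\,\|R\|_2\leq69\,(n+\tfrac14)\,\|R\|_2 .
\ee

\section{Finding an efficient circuit}\label{appC}
The Gaussian tensors have exponentially many entries. We replace them by phases generated from a short seed, and produce the seed by a Fourier transform. This idea is adapted from compressed oracles \cite{ZhandryComp} and from quantum polynomial interpolation \cite{Childs}.\\

{\bf The phases.} Let $t=2m$, let $L>t^2$ be a power of two, and put $\delta=t^2/L$. A \emph{label} of type $k$ is a triple $y=(k,x,\ell)$ with $1\leq k\leq m$, $x\in\{1,\dots,d\}^k$ and $\ell\in\{1,\dots,L\}$. Choose a prime $p$ with $t<p\leq2t$. We write the labels as distinct nonzero elements of a field $\mathbb{F}$ of characteristic $p$ and of degree $O(m\log d+\log L)$ over $\mathbb{F}_p$. For a uniform seed $\sigma\in\mathbb{F}^t$ define
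\be
\xi_y(\sigma)=\exp\Big(\frac{2\pi i}{p}\,{\rm Tr}\sum_{j=1}^t\sigma_jy^j\Big),\qquad
\tilde w_k=\frac{1}{\sqrt L}\sum_{x,\ell}\la x|\psi^{\otimes k}\ra\ \xi_{(k,x,\ell)} ,
\ee
where ${\rm Tr}$ is the trace from $\mathbb{F}$ to $\mathbb{F}_p$.

Let $Y$ be a multiset of at most $t$ labels. The product $\xi_Y=\prod_{y\in Y}\xi_y$ is the character of $\mathbb{F}^t$ indexed by the power sums $\sum_{y\in Y}y^j$, $1\leq j\leq t$. Since $p>t$, Newton's identities recover the polynomial $\prod_{y\in Y}(1-yT)$ from these sums, and factoring it recovers $Y$. This takes time polynomial in $p$, $t$ and $\log|\mathbb{F}|$ \cite{Berlekamp}. In particular, the functions $\xi_Y$ are orthonormal.\\

{\bf The moments.} Let $P$ be one of $f$, $g$ and $c_m^2/\sqrt{M_4}$. Expand it in orthonormal Gaussian monomials,
\be
P=\sum_\lambda P_\lambda\prod_{k=1}^m\frac{w_k^{\lambda_k}}{\sqrt{\lambda_k!}},\qquad\sum_\lambda|P_\lambda|^2=1,\qquad\sum_kk\lambda_k=\deg P\leq t .
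\ee
Replacing $w_k$ by $\tilde w_k$ gives a function $\tilde P=\sum_YP_Y\xi_Y$. Let $Y!$ be the product of the factorials of the multiplicities in $Y$. By the multinomial theorem, $Y!\,|P_Y|^2$ is the probability of obtaining $Y$ in the following experiment. Draw $\lambda$ with probability $|P_\lambda|^2$, and then for each $k$ draw $\lambda_k$ independent labels of type $k$ with probabilities $|\la x|\psi^{\otimes k}\ra|^2/L$.

The coordinate $\ell$ is uniform, so some label is repeated with probability at most $\delta$. Hence the terms of $\tilde P$ with a repeated label have total squared norm at most $\delta$, and
\be
1-\delta\leq\E|\tilde P|^2\leq1 .
\ee
Inequality \eqref{holder} holds for any distribution, and now gives $\E|\tilde f\tilde g|\geq(1-\delta)^{3/2}\kappa_0$. Let $\tilde v_o$ be the vectors built from $\tilde f$ and $\tilde g$ as in section \ref{sec2}. The derivation of \eqref{general} did not use the normalization of $f$ and $g$, so
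\be\label{ideal}
\E\dist(\tilde v_o,\C)^2\leq\big(1-(1-\delta)^{r+1}\kappa_0^2\big)\Big(1-\sum_j|\a_j|^4\Big).
\ee

{\bf The circuit for one register.} For $P=f$ or $g$, the following steps take $|\psi\ra^{\otimes\deg P}$ to within $2\sqrt\delta$ of the vector
\be\label{target}
|\mathbb{F}|^{-t/2}\sum_\sigma\tilde P(\sigma)|\sigma\ra ,
\ee
with all other qubits in the state $|0\ra$.
\begin{enumerate}
\item Prepare $\sum_\lambda P_\lambda|\lambda\ra$. For $P\propto c_ac_b$, equation \eqref{chaos} gives
\[
P_\lambda\propto\sum_{\mu+\mu'=\lambda}\ \prod_k\frac{(2/k)^{\lambda_k/2}\sqrt{\lambda_k!}}{\mu_k!\,\mu'_k!},
\]
where the sum is restricted to $\sum k\mu_k=a$ and $\sum k\mu'_k=b$. With the two partial sums as bond indices, this is a matrix product state of bond dimension at most $(m+1)^2$. It can therefore be prepared with ${\rm poly}(m)$ gates \cite{Schon}.
\item Controlled on $\lambda$, cut the copies into $\lambda_k$ blocks of length $k$, for each $k$. Attach to each block its type and a uniform superposition over $\ell$. This gives a list of labels ordered by type. The list determines $\lambda$, which we erase.
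\item On lists without repetition, replace the list by the sorted set $Y$ and its ordering within each type. The amplitude does not depend on the ordering. The second register is thus a uniform superposition of $\prod_k\lambda_k!$ values, and we reset it, controlled on $Y$. The amplitude of $|Y\ra$ is now $P_Y$.
\item Replace $Y$ by its $t$ power sums, and apply the Fourier transform of $\mathbb{F}^t$.
\end{enumerate}
The classical replacements in steps 2--4 are efficiently computable in both directions, so they can be done reversibly without leaving garbage. The lists without repetition produce exactly the corresponding terms of \eqref{target}. The remaining lists and the remaining terms each have norm at most $\sqrt\delta$, which proves the claim.\\

{\bf The whole machine.} Prepare the control $\sum_j\a_j|j\ra$. Controlled on $j$, move one copy of $\psi_j$ to the output, run the circuit for $f$ on the rest of register $j$, and run the circuit for $g$ on every other register. Then measure the control in the Fourier basis, and all other qubits except the output in the computational basis.

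Before the measurement, the state is within $2r\sqrt\delta$ of the ideal vector whose error is bounded in \eqref{ideal}. The square root of the error is the distance of this state from a fixed set, namely the vectors whose output component lies in $\C$ for every outcome. It therefore changes by at most $2r\sqrt\delta$. Hence \eqref{upper} holds up to an additive $O(r\sqrt\delta)$. We take $L$ to be a sufficiently large multiple of $(rt/\gamma)^2$, and carry out each step to within a sufficiently small multiple of $\gamma/r$. This proves Result 3.

\end{document}
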